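\documentclass[10pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{paragr}[theorem]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wab}{\mathcal{W}^{\mathsf{ab}}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Set}{\mathcal{S}\mathit{et}}
\newcommand{\Cat}{\mathcal{C}\mathit{at}}
\newcommand{\Ch}{\mathcal{C}\mathit{h}_{+}}
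\newcommand{\Hotab}{\mathsf{Hotab}}
\newcommand{\pref}[1]{\widehat{#1}}
\newcommand{\prefab}[1]{\widehat{#1}^{\mathsf{ab}}}
\newcommand{\BK}{\mathsf{C}}
\newcommand{\Bs}{\mathsf{B}}
\newcommand{\Rt}{\mathsf{R}}
\newcommand{\Uf}{\mathrm{U}}
\newcommand{\Hy}{\mathrm{H}}
\newcommand{\nerf}{\mathsf{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathsf{op}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Tot}{\mathsf{Tot}}
\let\epsilon\varepsilon

\title[A short proof of the homotopical Dold-Kan correspondence]{A short proof of
the homotopical Dold-Kan correspondence for test categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hubert proved that, over a test category satisfying the strong Whitehead
condition, abelian presheaves model the non-negative derived category of abelian
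groups. We give a short proof of this theorem by elementary homological algebra.
The Bousfield-Kan complex has an explicit right adjoint, and the counit is a
quasi-isomorphism because coinduced presheaves have no homology. The argument
uses neither model structures nor the classical Dold-Kan theorem. It also proves
more: if one inverts the homology equivalences, the correspondence holds over
every weak test category, with no Whitehead condition. We then recover the
associated Quillen equivalence and the case of Joyal's category $\Theta$.
\end{abstract}

\maketitle

\section*{Introduction}

The test categories of Grothendieck's \emph{Pursuing Stacks} \cite{PS} are small
categories that can replace the simplex category $\Delta$ as a source of models
for homotopy types; see \cite{Maltsiniotis} and \cite{Cisinski}. Over $\Delta$,
the theorem of Dold and Kan \cite{Dold,Kan} identifies abelian presheaves with
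non-negative chain complexes. Grothendieck asked whether this survives, up to
homotopy, over other test categories. Hubert gave a positive answer under an
additional hypothesis \cite{HubertThesis,Hubert}. The purpose of this note is to
give a direct proof of his theorem.

\subsection*{The homotopical Dold-Kan correspondence}
Let $A$ be a small category and $\prefab{A}$ its category of abelian presheaves.
Deriving the colimit gives a homology functor
\[
\Hy_A : \prefab{A} \to \Hotab
\]
with values in the non-negative derived category of abelian groups. Two classes
of weak equivalences are available in $\prefab{A}$. The first, $\Wab_A$, consists
of the morphisms inverted by $\Hy_A$. The second, $\Uf^{-1}\W_A$, consists of
those which are weak equivalences of presheaves of sets. We write $\Hotab_A$ and
$\Hotab_A^{\Uf}$ for the two localizations. The \emph{strong Whitehead condition}
says that the two classes are equal. The main theorem of \cite{Hubert} is the
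following.

\begin{theorem*}[Hubert; Corollary \ref{coro:Hubert}]
For a test category $A$ satisfying the strong Whitehead condition, $\Hy_A$
induces an equivalence of categories $\Hotab_A^{\Uf} \simeq \Hotab$.
\end{theorem*}

Hubert's proof joins $A$ to $\Delta$ by a zig-zag of aspherical functors. It
transfers the Grothendieck-Cisinski model structure to abelian presheaves on each
category of the zig-zag, lifts Cisinski's Quillen equivalences to these
structures, and ends with the classical Dold-Kan theorem. The Whitehead condition
is needed for the transfer and for the lifting. Some categories not covered by
this method are treated in \cite{HubertThesis} by other means.

We work on $A$ alone, and obtain a stronger statement.

\begin{theorem*}[\ref{thm:main}]
For every weak test category $A$, the functor $\Hy_A$ induces an equivalence of
categories $\Hotab_A \simeq \Hotab$.
\end{theorem*}

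The functor $\Hy_A$ is computed by the Bousfield-Kan complex $\BK$, which has a
right adjoint $\Rt$. It is enough to see that the counit $\BK\Rt K \to K$ is a
quasi-isomorphism for every complex $K$. Now $\Rt K$ is the term of degree $0$ of
a complex of presheaves which is quasi-isomorphic to the constant complex $K$,
and whose other terms are \emph{coinduced}. Over a weak test category, coinduced
presheaves have no homology, so these other terms can be discarded. The only fact
about test categories that enters the proof is one clause of their definition.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} fixes the definitions. The whole proof is in Sections
\ref{sec:coinduced} and \ref{sec:main}, which treat coinduced presheaves and the
counit respectively. Section \ref{sec:whitehead} is not needed for the two
theorems above. It recovers two further results of \cite{Hubert}, namely the
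Quillen equivalence and the strong Whitehead condition for $\Theta$. We prove the
latter for all strict test categories.

\subsection*{Acknowledgment}
The adjunction $(\BK,\Rt)$ belongs to Grothendieck's formalism of integrators,
presented in \cite[Section~3]{Hubert}. Using a right adjoint as a homotopy
inverse is the idea behind his weak test categories, and homological analogues of
test categories are introduced in \cite{HubertThesis}. Proposition
\ref{prop:acyclic} borrows a classical device, which is to resolve an abelian
group functorially by free abelian groups on sets attached to it. It goes back to
Eilenberg and Mac Lane \cite{EML}, and was applied to sheaves by Breen
\cite{Breen}. No result of \cite{HubertThesis} or \cite{Hubert} is used in the
proofs.

\subsection*{Notation}
We follow the terminology of \cite{Hubert}. Presheaves of sets on $A$ form the
category $\pref{A}$, with final object $e$, and objects of $A$ are identified
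with representable presheaves. The forgetful functor
$\Uf : \prefab{A} \to \pref{A}$ has left adjoint $S \mapsto \Z^{(S)}$. We write
$\Ch$ for the category of non-negative chain complexes of abelian groups,
$\Hotab$ for its localization at quasi-isomorphisms, and $\nerf$ for the nerve.

\section{Preliminaries on test categories and homology}
\label{sec:prelim}

This section contains only definitions and standard facts. Throughout, $A$ is a
small category.

\begin{paragr}\label{par:test}
A functor between small categories is a \emph{weak equivalence} if its nerve is
one, and a small category is \emph{aspherical} if its nerve is weakly
contractible. A category with a final object is aspherical. The category of
elements $A/S$ of a presheaf $S$ defines a functor $i_A : \pref{A} \to \Cat$,
whose right adjoint is given by
\[
i_A^*(D)(a) = \Hom_{\Cat}(A/a, D).
\]
Let $\W_A$ be the class of morphisms that $i_A$ sends to weak equivalences. One
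calls $A$ a \emph{weak test category} if $i_A^*$ sends weak equivalences into
$\W_A$, the unit of the adjunction lies in $\W_A$, and the counit
$A/i_A^*(D) \to D$ is a weak equivalence for every small category $D$. It is a
\emph{test category} if, in addition, all its slices $A/a$ are weak test
categories. We shall only use the condition on the counit.
\end{paragr}

\begin{paragr}\label{par:BK}
To an abelian presheaf $X$ one attaches the simplicial abelian group $\Bs(X)$
with
\[
\Bs_n(X) = \bigoplus_{\sigma = (a_0 \to \dots \to a_n)} X(a_n).
\]
We write $\langle\sigma,x\rangle$ for the element $x$ of the summand $\sigma$.
The simplicial operators act on $\sigma$ as in $\nerf A$. They leave $x$
unchanged, except for the last face, which restricts it along $a_{n-1} \to a_n$.
The \emph{Bousfield-Kan complex} $\BK(X)$ is the non-normalized chain complex of
$\Bs(X)$, and we say that $X$ is \emph{acyclic} if all the homology groups
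$\Hy_n(A,X)$ of $\BK(X)$ vanish. The formula shows that:
\begin{enumerate}[label=(\alph*)]
\item the functor $\BK : \prefab{A} \to \Ch$ is exact and preserves colimits;
\item $\BK(\Z^{(S)})$ is the chain complex of $\nerf(A/S)$, naturally in the
presheaf $S$.
\end{enumerate}
In particular, if $A/S$ is aspherical, the augmentation
$\aug : \BK(\Z^{(S)}) \to \Z$ is a quasi-isomorphism between non-negative
complexes of free abelian groups, hence a chain homotopy equivalence. This
applies to $S = a$, since $A/a$ has a final object.
\end{paragr}

\begin{paragr}\label{par:Tot}
If $(Y,\partial)$ is a non-negative complex of abelian presheaves, the groups
$\BK_n(Y_p)$ form a first quadrant double complex. We give its total complex
$\Tot\BK(Y)$ the differential $\partial + (-1)^p d$. Recall that a morphism of
first quadrant double complexes induces a quasi-isomorphism on total complexes if
it is a quasi-isomorphism for each fixed $p$, or for each fixed $n$.

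For instance, if $Y \to X$ is a resolution by direct sums of the projective
presheaves $\Z^{(a)}$, we get quasi-isomorphisms
$\BK(X) \leftarrow \Tot\BK(Y) \to \varinjlim Y$. This is the classical fact that
$\BK$ computes the derived colimit $\Hy_A$ \cite[XII, 5.5]{BousfieldKan}. Thus
$\Wab_A$ is the class of morphisms $f$ such that $\BK(f)$ is a
quasi-isomorphism.
\end{paragr}

\section{Coinduced presheaves are acyclic}
\label{sec:coinduced}

We first observe that coinduced presheaves are contractible as presheaves of
sets. We then deduce that they are acyclic as abelian presheaves.

\begin{defin}
The presheaf \emph{coinduced} by a family $M = (M_b)$ of abelian groups, indexed
by the objects of $A$, is
\[
E_M : a \mapsto \prod_{u : b \to a} M_b,
\]
where $f : a' \to a$ acts by $(f^*\varphi)(u) = \varphi(fu)$. A single abelian
group is regarded as a constant family.
\end{defin}

\begin{lemma}\label{lemma:aspherical}
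If $A$ is a weak test category and $M$ an abelian group, then $A/\Uf E_M$ is
aspherical. In particular, $A$ is aspherical.
\end{lemma}
\begin{proof}
Let $D$ be the category with set of objects $M$ and exactly one arrow from any
object to any other. A functor $A/a \to D$ is an arbitrary map on objects, so
$\Uf E_M = i_A^*(D)$. The counit $A/\Uf E_M \to D$ is a weak equivalence, and $D$
has a final object. For the last assertion, take $M = 0$.
\end{proof}

\begin{prop}\label{prop:acyclic}
Over a weak test category, every coinduced presheaf is acyclic.
\end{prop}
\begin{proof}
Each member of a family $(M_b)$ is a direct summand of the group $\prod_b M_b$.
The presheaf coinduced by the family is therefore a direct summand of the one
coinduced by this group. So it suffices to treat $E = E_M$ for a single group
$M$.

Let $\mathcal{B}$ be the small full subcategory of $\Ab$ formed by $0$ and the
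groups $E(a)$. Call a functor $F : \mathcal{B} \to \Ab$, not necessarily
additive, \emph{reduced} if $F(0) = 0$. We show that $F \circ E$ is acyclic for
every reduced $F$. The proposition is the case where $F$ is the inclusion.

Consider first, for $P$ in $\mathcal{B}$, the reduced functor
\[
F_P : Q \mapsto \Z^{(\Hom(P,Q))}/\Z\cdot[0].
\]
Since $\Hom(P,E(a)) = E_{\Hom(P,M)}(a)$, the presheaf $F_P \circ E$ is the
cokernel of the monomorphism $\Z^{(e)} \to \Z^{(S)}$ given by the zero section of
$S = \Uf E_{\Hom(P,M)}$. Both $A/e$ and $A/S$ are aspherical by Lemma
\ref{lemma:aspherical}. Hence $F_P \circ E$ is acyclic, by \ref{par:BK}.

Now let $F$ be any reduced functor. It sends zero morphisms to zero, so each
$x \in F(P)$ defines a morphism $F_P \to F$, $[f] \mapsto F(f)(x)$, whose image
contains $x$. We obtain an exact sequence of reduced functors
\[
0 \to F' \to F'' \to F \to 0
\]
in which $F''$ is a direct sum of functors $F_P$. As $F'' \circ E$ is acyclic,
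the long exact sequence gives
\[
\Hy_0(A, F \circ E) = 0 \quad\text{and}\quad
\Hy_{n+1}(A, F \circ E) \simeq \Hy_n(A, F' \circ E) \quad (n \geq 0).
\]
By induction on $n$, the group $\Hy_n(A, F \circ E)$ vanishes for all reduced
$F$.
\end{proof}

\section{The correspondence for weak test categories}
\label{sec:main}

We now write down the right adjoint of $\BK$ and show that it is an inverse up to
weak equivalence.

\begin{paragr}
Put $L_a = \BK(\Z^{(a)})$. This complex is covariant in $a$. In degree $n$ it is
free on the symbols $\langle\sigma,u\rangle$, with
$\sigma = (a_0 \to \dots \to a_n)$ and $u : a_n \to a$. Define
\[
\Rt : \Ch \to \prefab{A}, \qquad (\Rt K)(a) = \Hom_{\Ch}(L_a, K).
\]
Then $\Rt$ is right adjoint to $\BK$. Indeed, a chain map $f : \BK(X) \to K$ and
a morphism $g : X \to \Rt K$ determine each other by the formula
$g(x)\langle\sigma,u\rangle = f\langle\sigma,u^*x\rangle$. The counit is
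\[
\epsilon_K : \BK(\Rt K) \to K, \qquad
\langle\sigma,\varphi\rangle \mapsto \varphi\langle\sigma,\id\rangle.
\]
\end{paragr}

\begin{prop}\label{prop:counit}
If $A$ is a weak test category, $\epsilon_K$ is a quasi-isomorphism for every $K$
in $\Ch$.
\end{prop}
\begin{proof}
Let $T(a)$ be the complex of graded maps from $L_a$ to $K$, truncated by keeping
only the cycles in degree $0$. Thus $T$ is the non-negative complex of abelian
presheaves given by
\[
T_0 = \Rt K, \qquad
T_p(a) = \prod_{n \geq 0} \Hom\big((L_a)_n, K_{n+p}\big) \quad (p \geq 1), \qquad
\partial\varphi = d\varphi - (-1)^p \varphi d.
\]
It has the following two properties.
\begin{enumerate}[label=(\roman*)]
\item For $p \geq 1$, the presheaf $T_p$ is acyclic. Indeed, the basis of $L_a$
shows that $T_p$ is coinduced by the family
$M_b = \prod_{n \geq 0} \prod_{a_0 \to \dots \to a_n = b} K_{n+p}$, and
Proposition \ref{prop:acyclic} applies.
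\item Composition with $\aug : L_a \to \Z$ is a quasi-isomorphism $K \to T(a)$,
natural in $a$. Indeed, $\aug$ is natural and is a chain homotopy equivalence, so
this holds before truncating, and the truncation does not change homology in
non-negative degrees.
\end{enumerate}
Define $\ev : \Tot\BK(T) \to K$ by the same formula as the counit,
$\ev\langle\sigma,\varphi\rangle = \varphi(s)$ with
$s = \langle\sigma,\id\rangle$. It is a chain map, because for $\varphi$ of
degree $p$ it sends the boundary of $\langle\sigma,\varphi\rangle$ to
$(\partial\varphi)(s) + (-1)^p\varphi(ds) = d(\varphi(s))$. We have a commutative
diagram
\[
\xymatrix@C=3.5em{
\BK(\Rt K) \ar[r]^-{\alpha} \ar[dr]_-{\epsilon_K} &
\Tot\BK(T) \ar[d]^-{\ev} &
K \otimes \BK(\Z^{(e)}) \ar[l]_-{\beta} \ar[dl]^-{\id \otimes \aug} \\
& K
}
\]
Here $\alpha$ comes from the inclusion of $T_0$ in $T$, and $\beta$ comes from
(ii), since $K \otimes \BK(\Z^{(e)})$ is $\Tot\BK$ of the constant complex of
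presheaves with value $K$.

By (i), $\alpha$ is a quasi-isomorphism for each fixed $p$. By (ii), $\beta$ is a
quasi-isomorphism for each fixed $n$. So both are quasi-isomorphisms, by
\ref{par:Tot}. Finally, $\id \otimes \aug$ is a chain homotopy equivalence,
because $A$ is aspherical. It follows that $\ev$ is a quasi-isomorphism, and then
that $\epsilon_K$ is one.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a weak test category. Then $\Hy_A$ induces an equivalence of
categories $\Hotab_A \to \Hotab$, with quasi-inverse induced by $\Rt$.
\end{theorem}
\begin{proof}
Since $\epsilon$ is a natural quasi-isomorphism, $\Rt$ sends quasi-isomorphisms
into $\Wab_A$. Thus $\BK$ and $\Rt$ both descend to the localizations. The
identity $\epsilon_{\BK X} \circ \BK(\eta_X) = \id$ shows that the unit $\eta_X$
lies in $\Wab_A$. So the unit and the counit both become isomorphisms.
\end{proof}

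\begin{coro}[Hubert {\cite[Theorem 5.14]{Hubert}}]\label{coro:Hubert}
For a test category $A$ satisfying the strong Whitehead condition, $\Hy_A$
induces an equivalence of categories $\Hotab_A^{\Uf} \to \Hotab$.
\end{coro}
\begin{proof}
A test category is a weak test category, and the strong Whitehead condition gives
$\Hotab_A^{\Uf} = \Hotab_A$.
\end{proof}

\begin{example}
Joyal's category $\Theta$ and the categories $\Theta_n$, $n \geq 1$, are test
categories \cite{CM}, so Theorem \ref{thm:main} applies to them directly. It also
applies to the cubical category, and to the category of monomorphisms of
$\Delta$, which is only a weak test category
\cite[Proposition 1.7.25]{Maltsiniotis}. These last two cases are obtained
separately in \cite[Chapter 5]{HubertThesis}.
\end{example}

\section{Complements on strong Whitehead categories}
\label{sec:whitehead}

We first explain how Corollary \ref{coro:Hubert} lifts to a Quillen equivalence.
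The model structure below and the argument for its existence are Hubert's
\cite[Theorem 5.9]{Hubert}.

\begin{paragr}\label{par:transfer}
We need two known results. If $A$ is a test category, $\pref{A}$ has a
cofibrantly generated model structure with monomorphisms as cofibrations and
$\W_A$ as weak equivalences \cite[Corollary 4.2.18]{Cisinski}. Let $I$ and $J$
generate its cofibrations and trivial cofibrations. The category $\prefab{A}$ is
locally presentable, so Crans's transfer theorem \cite[Theorem 3.3]{Crans} gives
the following. If every relative $\Z^{(J)}$-cell complex lies in $\Uf^{-1}\W_A$,
then $\Z^{(I)}$ and $\Z^{(J)}$ generate a model structure on $\prefab{A}$ whose
weak equivalences and fibrations are created by $\Uf$.
\end{paragr}

\begin{prop}
If $A$ is a test category satisfying the strong Whitehead condition, this model
structure on $\prefab{A}$ exists, and $(\BK,\Rt)$ is a Quillen equivalence with
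the projective model structure on $\Ch$.
\end{prop}
\begin{proof}
By \ref{par:BK}(b), the functor $S \mapsto \BK(\Z^{(S)})$ sends monomorphisms to
monomorphisms with degreewise free cokernel, and $\W_A$ to quasi-isomorphisms. So
$\BK$ sends $\Z^{(I)}$ to cofibrations and $\Z^{(J)}$ to trivial cofibrations. As
it preserves colimits, it sends relative $\Z^{(J)}$-cell complexes to trivial
cofibrations. These cell complexes therefore lie in $\Wab_A = \Uf^{-1}\W_A$.
Hence the model structure exists and $\BK$ is a left Quillen functor. By
Proposition \ref{prop:counit}, a morphism $g : X \to \Rt K$ is a weak equivalence
if and only if its transpose $\epsilon_K \circ \BK(g)$ is one.
\end{proof}

\begin{paragr}
The category $A$ is \emph{totally aspherical} if
$\nerf(A/(S_1 \times \dots \times S_k)) \to \prod_i \nerf(A/S_i)$ is a weak
equivalence for all $k \geq 0$ and all presheaves $S_1, \dots, S_k$. A totally
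aspherical test category is called \emph{strict}. Total asphericity means that
$A^{\op}$ is homotopy sifted, and the next proposition is an instance of the
known principle that homotopy sifted colimits of algebras are computed on
underlying spaces; see \cite{Rosicky} and \cite[Section 5.5.8]{Lurie}. We give a
direct proof. It relies on the diagonal lemma: a morphism of bisimplicial sets
which is a weak equivalence whenever one given index is fixed induces a weak
equivalence on diagonals \cite[Chapter IV, Section 1]{GJ}.
\end{paragr}

\begin{prop}\label{prop:sifted}
Every totally aspherical category satisfies the strong Whitehead condition.
\end{prop}
\begin{proof}
Write $\nu(S) = \nerf(A/S)$, so that
$\nu(S)_n = \coprod_{a_0 \to \dots \to a_n} S(a_n)$, and consider the natural map
\[
\theta_X : \nu(\Uf X) \to \Bs(X), \qquad (\sigma,x) \mapsto \langle\sigma,x\rangle.
\]
A morphism of simplicial abelian groups is a weak equivalence of simplicial sets
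exactly when it is a quasi-isomorphism on chain complexes. It therefore suffices
to show that $\theta_X$ is always a weak equivalence.

Suppose first that $X = \Z^{(S)}$. For any functor $F : \Set \to \Set$, applying
$F$ to the inclusions $S(a_n) \to \nu(S)_n$ gives a map
$\theta^F : \nu(F \circ S) \to F \circ \nu(S)$. By total asphericity, it is a
weak equivalence when $F$ is a coproduct of functors $Y \mapsto Y^k$ with $k$
finite. The map $\theta_X$ is $\theta^F$ for $F(Y) = \Z^{(Y)}$. For this $F$, let
$F_\bullet(Y)$ be the nerve of the category of triples
$(k,\ t \in F(k),\ y : k \to Y)$, where $k$ is a finite cardinal. Thus
\[
F_q(Y) = \coprod_{k_0 \to \dots \to k_q} F(k_0) \times Y^{k_q},
\]
and each $\theta^{F_q}$ is a weak equivalence. The augmentation
$F_\bullet(Y) \to F(Y)$, $(k,t,y) \mapsto F(y)(t)$, is a weak equivalence. For
$Y$ finite this is because each fibre is the nerve of a category with a final
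object, and the general case follows by filtered colimits. So, for fixed $n$, the
maps
\[
\nu(F_\bullet \circ S)_n \to \nu(F \circ S)_n \quad\text{and}\quad
F_\bullet(\nu(S)_n) \to F(\nu(S)_n)
\]
are weak equivalences. By the diagonal lemma, $\theta^F$ is a weak equivalence.

For general $X$, let $P_\bullet \to X$ be the standard simplicial resolution,
with $P_0 = \Z^{(\Uf X)}$ and $P_{q+1} = \Z^{(\Uf P_q)}$. Each
$P_\bullet(a) \to X(a)$ is a weak equivalence. For fixed $n$, the maps
$\nu(\Uf P_\bullet)_n \to \nu(\Uf X)_n$ and $\Bs_n(P_\bullet) \to \Bs_n(X)$ are
respectively a coproduct and a direct sum of such maps, hence are weak
equivalences. Each $\theta_{P_q}$ is a weak equivalence by the first case, and
the diagonal lemma concludes the proof.
\end{proof}

\begin{coro}
Every strict test category $A$ satisfies the strong Whitehead condition, and
$\Hy_A$ induces an equivalence $\Hotab_A^{\Uf} \simeq \Hotab$. This holds in
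particular for $\Theta$ and for $\Theta_n$, $n \geq 1$.
\end{coro}
\begin{proof}
Combine Proposition \ref{prop:sifted} with Corollary \ref{coro:Hubert}. The
categories $\Theta$ and $\Theta_n$ are strict test categories by \cite{CM}.
\end{proof}

\begin{remark}
Grothendieck's question, as stated in \cite{Hubert}, assumes only the inclusion
$\Uf^{-1}\W_A \subset \Wab_A$. If the resulting functor
$\Hotab_A^{\Uf} \to \Hotab$ is an equivalence, then every $f$ in $\Wab_A$ is
invertible in $\Hotab_A^{\Uf}$. Hence $\nerf(A/\Uf f)$ is invertible in the
homotopy category of simplicial sets, that is, $\Uf f \in \W_A$. The strong
Whitehead condition is thus necessary for the conclusion of Corollary
\ref{coro:Hubert}. We do not know whether, for a test category, it follows from
the inclusion.
\end{remark}

\end{document}
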